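\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\JI}{\mathrm{JI}^c}
\newcommand{\MI}{\mathrm{MI}^c}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Left modularity and extremality via labels]
{Left modularity and extremality via labels of intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asai, Iyama, Mousavand and Paquette proved, by two separate arguments, that
left modularity is equivalent to extremality for well-separated
$\kappa$-lattices and for weakly atomic completely semidistributive lattices.
We give one short, self-contained proof for both families. It rests on a
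property they share: every nontrivial interval has a label. We also show that
the theorem becomes false if the bijection in the definition of extremality is
allowed to differ from $\kappa$.
\end{abstract}

\maketitle
\tableofcontents

\section{Summary and main results}

\subsection{Summary}
In this note $L$ is a complete lattice, finite or infinite. The terminology is
collected in Section~\ref{sec:prelim}.

Left modular lattices \cite{BS,LS} and extremal lattices \cite{Ma} extend the
class of finite distributive lattices in two different directions. Among finite
semidistributive lattices the two classes agree. Thomas and Williams \cite{TW}
showed that extremality implies left modularity, and M\"uhle \cite{Mu} proved
the converse. Still in the finite case, Segovia \cite{Se} gave a short proof of
the first implication by edge labellings, and Chen and Segovia \cite{CS} added
shellability to the list of equivalent conditions.

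Motivated by lattices of torsion classes, Asai, Iyama, Mousavand and Paquette
\cite{AIMP} extended both notions to complete lattices. They proved the
equivalence for two families, neither of which contains the other, and they
treat each family on its own. For weakly atomic completely semidistributive
lattices, their argument uses bi-spatiality from \cite{RST}, a reduction of left
modularity to cover relations from \cite{TW}, a second definition of
extremality, and a comparison of the two definitions by infinite joins and meets
along a chain.

None of these steps is needed. Two observations replace them. First,
well-separation is only required for \emph{comparable} pairs of elements, and in
this weaker form it holds in both families. Second, once this is known, the
first clause in the definition of extremality says exactly that the chain is
left modular, and the second clause follows from the first because a cover has
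only one label.

\subsection{Outline}
Section~\ref{sec:prelim} contains the definitions and one standard lemma, with
its proof. The theorem is proved in Section~\ref{sec:main}, without appeal to
any outside result. Section~\ref{sec:example} is not part of the proof. It gives
an example that explains a convention in the statement.

\subsection{Main Results}
The theorem to be proved is the following. As in \cite[Definition~3.2]{AIMP},
extremality in these two families is taken with respect to the bijection
$\kappa$.

\begin{theorem}[{\cite[Theorem~1.1]{AIMP}}]\label{thm:AIMP}
Suppose that the complete lattice $L$ is either
\begin{enumerate}
\item a well-separated $\kappa$-lattice, or
\item weakly atomic and completely semidistributive.
\end{enumerate}
Then left modularity and extremality of $L$ are equivalent.
\end{theorem}

Call a completely join-irreducible element $j$ a \emph{label} of the interval
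$[a,b]$ if $j\le b$ and $a\le\kappa(j)$. We say that $L$ has \emph{enough
labels} if $[a,b]$ has a label whenever $a<b$. Both families have this property
(Lemma~\ref{lem:exist}), so Theorem~\ref{thm:AIMP} is a special case of the next
statement.

\begin{theorem}[Theorem~\ref{thm:main}]
In a complete lattice with enough labels, a maximal chain is $\kappa$-extremal
if and only if all of its elements are left modular.
\end{theorem}

Several ingredients come from earlier work. The set of labels of an interval was
introduced by Enomoto \cite{En}, who identified it, in a completely
semidistributive lattice, with the set of labels of the covers inside the
interval \cite[Theorem~3.14]{En}. Lemma~\ref{lem:csd} is standard. The criterion
in Proposition~\ref{prop:criterion} is stated for the second family in
\cite[Proposition~4.3]{AIMP}, and the two computations that prove it here are
adapted from \cite[Propositions~3.5 and~3.6]{AIMP}. What this note adds is the
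common hypothesis, the resulting single proof, and the example in
Section~\ref{sec:example}.

\section{Preliminaries and background}\label{sec:prelim}

\subsection{Lattice theory}
We write $u\lessdot v$ when $v$ covers $u$. The lattice $L$ is \emph{weakly
atomic} if every interval $[a,b]$ with $a<b$ contains a cover. It is
\emph{completely semidistributive} if, for all $u,v\in L$, the set
$\{w\mid u\vee w=v\}$ is closed under nonempty meets and the set
$\{w\mid v\wedge w=u\}$ is closed under nonempty joins.

An element $j$ is \emph{completely join-irreducible} if there is a greatest
element $j_*$ strictly below $j$. Dually, $m$ is \emph{completely
meet-irreducible} if there is a least element $m^*$ strictly above $m$. These
elements form the sets $\JI(L)$ and $\MI(L)$. We say that $L$ \emph{admits
$\kappa$} if the formula
\[
\kappa(j)=\max\{w\in L\mid w\wedge j=j_*\}
\]
defines a bijection $\JI(L)\to\MI(L)$. We will use repeatedly that
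$j\not\le\kappa(j)$.

Following \cite{RST}, $L$ is a \emph{$\kappa$-lattice} if it admits $\kappa$,
the inverse is given by $\kappa^{-1}(m)=\min\{w\mid w\vee m=m^*\}$, and $L$ is
\emph{bi-spatial}: each element is a join of elements of $\JI(L)$ and a meet of
elements of $\MI(L)$. A $\kappa$-lattice is \emph{well-separated} if, whenever
$b\not\le a$, some $j\in\JI(L)$ satisfies $j\le b$ and $a\le\kappa(j)$.

The next lemma is \cite[Propositions~9.1 and~9.2]{Th}. We include the short
proof.

\begin{lemma}\label{lem:csd}
Let $L$ be completely semidistributive.
\begin{enumerate}
\item If $u\lessdot v$, then $\{w\mid u\vee w=v\}$ has a least element $j$.
Moreover, $j\in\JI(L)$ and $j_*=u\wedge j$.
\item $L$ admits $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set contains $v$, so it contains its own meet $j$. Clearly $j\not\le u$.
If $w<j$, then $u\le u\vee w<v$, so $w\le u$. Thus $u\wedge j$ is the greatest
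element strictly below $j$.

(2) By the dual of (1) for $j_*\lessdot j$, the element $\kappa(j)$ exists, lies
in $\MI(L)$, and satisfies $\kappa(j)^*=\kappa(j)\vee j$. By (1) for
$m\lessdot m^*$, the element $\kappa^d(m)=\min\{w\mid m\vee w=m^*\}$ exists and
lies in $\JI(L)$. Now $\kappa^d\kappa(j)\le j$, and the inequality cannot be
strict because $j_*\le\kappa(j)$. So $\kappa^d\kappa$ is the identity, and
dually so is $\kappa\kappa^d$.
\end{proof}

\subsection{Left modularity and extremality}
An element $t$ is \emph{left modular} if $y\vee(t\wedge z)=(y\vee t)\wedge z$
for all $y\le z$. The inequality $\le$ holds in every lattice. We call $L$
\emph{left modular} if some maximal chain consists of left modular elements.
Here a maximal chain is a totally ordered subset that is maximal under
inclusion.

\begin{definition}[{\cite[Definition~3.2]{AIMP}}]
Given a bijection $\lambda\colon\JI(L)\to\MI(L)$, a maximal chain $\X$ is
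\emph{$\lambda$-extremal} if it satisfies the following two conditions.
\begin{enumerate}
\item[(E1)] For all $t\in\X$ and $j\in\JI(L)$, we have $j\le t$ or
$t\le\lambda(j)$.
\item[(E2)] For every cover $x\lessdot y$ in $\X$, exactly one $j\in\JI(L)$
satisfies $j\le y$ and $j\not\le x$, exactly one $m\in\MI(L)$ satisfies
$x\le m$ and $y\not\le m$, and these are related by $\lambda(j)=m$.
\end{enumerate}
A lattice that admits $\kappa$ is \emph{extremal} if it has a $\kappa$-extremal
chain.
\end{definition}

\section{Left modularity and extremality for lattices with enough labels}
\label{sec:main}

\subsection{Labels of intervals}
We first show that labels exist in both families, and that a cover cannot have
two of them.

\begin{definition}
Suppose that $L$ admits $\kappa$. For $a\le b$, the set of \emph{labels} of
$[a,b]$ is
\[
\ell[a,b]=\{j\in\JI(L)\mid j\le b\text{ and }a\le\kappa(j)\}.
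\]
A lattice has \emph{enough labels} if it admits $\kappa$ and
$\ell[a,b]\neq\emptyset$ for all $a<b$.
\end{definition}

\begin{lemma}\label{lem:exist}
The lattices in Theorem~\ref{thm:AIMP} have enough labels.
\end{lemma}

\begin{proof}
For well-separated $\kappa$-lattices this is part of the definition. In the
second family, $\kappa$ exists by Lemma~\ref{lem:csd}(2). Given $a<b$, choose
$a\le u\lessdot v\le b$ and take $j$ as in Lemma~\ref{lem:csd}(1). Then
$j\le v\le b$, and $u\wedge j=j_*$ gives $a\le u\le\kappa(j)$.
\end{proof}

\begin{lemma}\label{lem:unique}
If $L$ admits $\kappa$, then a cover $x\lessdot y$ has at most one label.
\end{lemma}

\begin{proof}
Let $j\in\ell[x,y]$. Since $j\le y$ and $j\not\le\kappa(j)$, we have
$x\le\kappa(j)\wedge y<y$, so $\kappa(j)\wedge y=x$. If also $w\wedge y=x$, then
meeting both equalities with $j$ gives $w\wedge j=\kappa(j)\wedge j=j_*$, so
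$w\le\kappa(j)$. Hence $\kappa(j)=\max\{w\mid w\wedge y=x\}$. This determines
$j$, as $\kappa$ is injective.
\end{proof}

\subsection{Equivalence of left modularity and extremality}
The following criterion identifies (E1) with left modularity of the chain.

\begin{proposition}\label{prop:criterion}
Let $L$ have enough labels. An element $t$ is left modular if and only if every
$j\in\JI(L)$ satisfies $j\le t$ or $t\le\kappa(j)$.
\end{proposition}

\begin{proof}
If $t$ is left modular and $j\not\le t$, then
$(j_*\vee t)\wedge j=j_*\vee(t\wedge j)=j_*$, so $t\le j_*\vee t\le\kappa(j)$.

If $t$ is not left modular, there are $y\le z$ with
\[
a:=y\vee(t\wedge z)\;<\;(y\vee t)\wedge z=:b.
\]
Take $j\in\ell[a,b]$. If $j\le t$, then $j\le t\wedge z\le a\le\kappa(j)$. If
$t\le\kappa(j)$, then $j\le b\le y\vee t\le a\vee t\le\kappa(j)$. Both are
impossible, so $j$ satisfies neither alternative.
\end{proof}

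\begin{theorem}\label{thm:main}
Let $L$ have enough labels. For a maximal chain $\X$, the following are
equivalent:
\begin{enumerate}
\item Every element of $\X$ is left modular.
\item $\X$ satisfies \textup{(E1)} for $\lambda=\kappa$.
\item $\X$ is $\kappa$-extremal.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:criterion} gives (1)$\Leftrightarrow$(2), and
(3)$\Rightarrow$(2) is trivial. Assume (2), and let $x\lessdot y$ be a cover in
$\X$. For $t\in\X$ and $j\in\JI(L)$, exactly one of $j\le t$ and
$t\le\kappa(j)$ holds. Taking $t=x$ and $t=y$, we get
\[
\bigl(j\le y,\ j\not\le x\bigr)
\iff j\in\ell[x,y]
\iff\bigl(x\le\kappa(j),\ y\not\le\kappa(j)\bigr).
\]
The set $\ell[x,y]$ is nonempty by hypothesis, so it is a singleton by
Lemma~\ref{lem:unique}. Since $\kappa$ is a bijection onto $\MI(L)$, this is
(E2).
\end{proof}

Together with Lemma~\ref{lem:exist}, this proves both parts of
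Theorem~\ref{thm:AIMP}.

\begin{remark}
The second definition of an extremal chain, \cite[Definition~4.7]{AIMP}, asks
that for each $j\in\JI(L)$ there be $x<y$ in $\X$ with $x\vee j=y$ and
$y\wedge\kappa(j)=x$. We did not need it, but it is also equivalent to (E1), so
Theorem~\ref{thm:AIMP} holds with either definition.

Indeed, given such $x,y$, we have $j_*\le x\le\kappa(j)$. An element $t\le x$
lies below $\kappa(j)$. For $t\ge x$, the meet $t\wedge j$ is $j$ or $j_*$, so
$j\le t$ or $t\le\kappa(j)$. Conversely, (E1) divides $\X$ into the elements
below $\kappa(j)$ and the elements above $j$. A maximal chain is closed under
all joins and meets, so the first part has a greatest element $x$ and the second
has a least element $y$. Then $x\lessdot y$, which forces $x\vee j=y$ and
$y\wedge\kappa(j)=x$.
\end{remark}

\section{Extremality with respect to other bijections}\label{sec:example}

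One may ask whether Theorem~\ref{thm:AIMP} remains true when $L$ is only assumed
to have a $\lambda$-extremal chain for \emph{some} bijection $\lambda$. It does
not, so the convention $\lambda=\kappa$ of \cite{AIMP} is essential. The example
uses Day's doubling construction \cite{Da}.

\begin{proposition}
There is a lattice that belongs to both families of Theorem~\ref{thm:AIMP} and
has a $\lambda$-extremal chain for some bijection $\lambda$, but is not left
modular.
\end{proposition}

\begin{proof}
\emph{The lattice.} Order $P=\Z\times\{1,2\}\times\Z$ by setting
$(k,e,n)<(k',e',n')$ if $k<k'$, or if $(k,e)=(k',e')$ and $n<n'$. Let $D$ be the
lattice of downsets of $P$. Let $c_k$ be the set of points with first coordinate
less than $k$, and put $d_{k,e}=c_k\cup(\{k\}\times\{e\}\times\Z)$. Form $L$
from $D$ by replacing each $d=d_{k,e}$ with two elements $d^-<d^+$, both
comparing with the other elements as $d$ did. Let $\pi\colon L\to D$ be the
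projection. The join of $S\subseteq L$ is the least upper bound of $S$ in the
fibre over $\bigcup\pi(S)$, and meets are dual. So $L$ is complete, and $\pi$
preserves all joins and meets.

A downset that meets some chain $\{k\}\times\{e\}\times\Z$ in a nonempty proper
subset is not doubled. This applies to $j_p=\{q\mid q\le p\}$ and
$m_p=\{q\mid q\not\ge p\}$ for $p\in P$, and also to $j_p\setminus\{p\}$ and
$m_p\cup\{p\}$. The elements $j_p$ and $d^+_{k,e}$ are completely
join-irreducible, and every other element is the join of the $j_p$ below it.
Dually, $\MI(L)$ consists of the $m_p$ and the $d^-_{k,e}$. In particular, $L$
is bi-spatial, with $\kappa(j_p)=m_p$ and $\kappa(d^+_{k,e})=d^-_{k,e}$.

\emph{It belongs to both families.} Suppose that $x\wedge y=z$ for all $y$ in a
nonempty set $S$. Then $x\wedge\bigvee S\ge z$, and the two sides have the same
image in $D$. So they are equal unless $z$ is some $d^-_{k,e}$. In that case $z$
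is meet-irreducible, so $x=z$ or $S=\{z\}$, and equality holds again. With the
dual argument, $L$ is completely semidistributive. It is therefore a
$\kappa$-lattice, by the proof of Lemma~\ref{lem:csd}(2).

Now let $b\not\le a$. If $\pi(b)\subseteq\pi(a)$, then $a=d^-_{k,e}$ and
$b=d^+_{k,e}$ for some $(k,e)$, so $a\lessdot b$ and $a=\kappa(b)$. Otherwise,
choose $p\in\pi(b)\setminus\pi(a)$. Then $j_p\le b$ and $a\le m_p$. If moreover
$a<b$, then $v=\pi(a)\cup j_p$ and $v\setminus\{p\}$ are undoubled downsets with
$a\le v\setminus\{p\}\lessdot v\le b$. Hence $L$ is well-separated and weakly
atomic.

\emph{It has a $\lambda$-extremal chain.} Order $P$ lexicographically by
$(k,n,e)$, and let $\X$ be the set of all initial segments of this total order.
They are undoubled downsets, and they form a maximal chain of subsets of $P$,
hence a maximal chain of $L$. For $t\in\X$,
\[
d^+_{k,e}\le t\iff c_{k+1}\subseteq t,
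\qquad\qquad
t\le d^-_{k,e}\iff t\subseteq c_k.
\]
Thus (E1) holds for the bijection given by $\lambda(j_p)=m_p$ and
$\lambda(d^+_{k,e})=d^-_{k+1,e}$. Each cover in $\X$ has the form
$x\lessdot x\cup\{p\}$. No $c_k$ has an upper or a lower cover in $\X$, so
neither displayed condition distinguishes the two ends of such a cover. The only
elements that qualify in (E2) are therefore $j_p$ and $m_p$, and (E2) holds.

\emph{It is not left modular.} By Proposition~\ref{prop:criterion} with
$j=d^+_{0,e}$, every left modular element is comparable with both $d^-_{0,1}$
and $d^-_{0,2}$. A maximal chain of left modular elements would have to contain
both of them, but they are incomparable.
\end{proof}

\begin{thebibliography}{AIMP}

\bibitem[AIMP]{AIMP} S.~Asai, O.~Iyama, K.~Mousavand and C.~Paquette,
\emph{Left modularity and extremality for (some) infinite lattices},
arXiv:2604.20947.

\bibitem[BS]{BS} A.~Blass and B.~Sagan, \emph{M\"obius functions of lattices},
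Adv. Math. 127 (1997).

\bibitem[CS]{CS} S.~Chen and A.~Segovia, \emph{Shellability of semidistributive
lattices}, arXiv:2609.07382.

\bibitem[Da]{Da} A.~Day, \emph{A simple solution to the word problem for
lattices}, Canad. Math. Bull. 13 (1970).

\bibitem[En]{En} H.~Enomoto, \emph{From the lattice of torsion classes to the
posets of wide subcategories and ICE-closed subcategories}, arXiv:2201.00595.

\bibitem[LS]{LS} S.-C.~Liu and B.~Sagan, \emph{Left-modular elements of
lattices}, J. Combin. Theory Ser.~A 91 (2000).

\bibitem[Ma]{Ma} G.~Markowsky, \emph{Primes, irreducibles and extremal
lattices}, Order 9 (1992).

\bibitem[Mu]{Mu} H.~M\"uhle, \emph{Extremality, left-modularity and
semidistributivity}, Algebra Universalis 84 (2023).

\bibitem[RST]{RST} N.~Reading, D.~Speyer and H.~Thomas, \emph{The fundamental
theorem of finite semidistributive lattices}, Selecta Math. 27 (2021).

\bibitem[Se]{Se} A.~Segovia, \emph{Extremality in semidistributive lattices},
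arXiv:2511.18540.

\bibitem[Th]{Th} H.~Thomas, \emph{An introduction to the lattice of torsion
classes}, arXiv:2102.08527.

\bibitem[TW]{TW} H.~Thomas and N.~Williams, \emph{Rowmotion in slow motion},
Proc. Lond. Math. Soc. 119 (2019).

\end{thebibliography}

\end{document}
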